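# A short proof of the limiting absorption principle for lattice Schrödinger operators with κ-step long-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golénia and Mandich proved a limiting absorption principle for the standard and Molchanov–Vainberg Schrödinger operators on $\mathbb Z^d$, assuming that $V(n)$ and $n_j(V(n)-V(n-\kappa_je_j))$ decay like some power. We give a short, self-contained proof that uses only bounded operators. We damp the resolvent by a trigonometric polynomial independent of $V$ and allow Mourre's differential inequality to be superlinear. One integration then shows that the weighted resolvent can blow up only at an eigenvalue. No regularization of $V$, energy cutoff or abstract commutator theorem is needed.

## 1. Statement

On $\ell^2(\mathbb Z^d)$ let $(S^ku)(n)=u(n-k)$. We identify a trigonometric polynomial $f(\xi)=\sum c_ke^{ik\cdot\xi}$ with the operator $\sum c_kS^k$, which the Fourier transform turns into multiplication by $f$. Functions of $n$ act by multiplication. Put
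$$\rho(n)=(1+|n|^2)^{-1/2}.$$
Every positive power of $\rho$ is a compact operator.

Fix a real trigonometric polynomial $h$ and finitely many pairs $(k_j,b_j)\in\mathbb Z^d\times\mathbb R^d$. Suppose that $V:\mathbb Z^d\to\mathbb R$ satisfies, for some $\alpha>0$,
$$|V(n)|+\sum_j|b_j\cdot n|\,|V(n)-V(n-k_j)|\le C\rho(n)^\alpha. \tag{1}$$
Set
$$H=h+V,\qquad a_j=\sin(k_j\cdot\xi),\qquad g=-\sum_j a_j\,b_j\cdot\nabla h.$$

**Theorem.** *Let $I$ be a compact interval such that $g>0$ on $h^{-1}(I)$, or $g<0$ on $h^{-1}(I)$. Then:*

*(a) $H$ has finitely many eigenvalues in $I$, counted with multiplicity.*

*(b) For every $s>1/2$ and every compact $J\subset I\setminus\sigma_{\rm p}(H)$, the function $z\mapsto\rho^s(H-z)^{-1}\rho^s$ on $\{\operatorname{Re}z\in J,\ \pm\operatorname{Im}z>0\}$ is bounded and extends norm-continuously to $J$.*

*(c) $\sigma_{\rm sc}(H)\cap I=\emptyset$.*

In the setting of Golénia and Mandich [6], $h$ is
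$$\Delta=\sum_{j=1}^d\cos\xi_j\qquad\text{or}\qquad D=\prod_{j=1}^d\cos\xi_j,$$
and $(k_j,b_j)=(\kappa_je_j,e_j)$ with positive integers $\kappa_1,\dots,\kappa_d$. Their conjugate operator is $A_\kappa=\frac12\sum_j(a_jn_j+n_ja_j)$. They define $\mu$ as the set of $E\in\sigma(h)$ that lie in an open interval $O$ on which, for one sign and some $\gamma>0$,
$$\pm\mathbf 1_O(h)\,i[h,A_\kappa]\,\mathbf 1_O(h)\ge\gamma\mathbf 1_O(h). \tag{2}$$

**Corollary** ([6, Theorem 1.1]). *Suppose that $V(n)$ and all $n_j(V(n)-V(n-\kappa_je_j))$ are $O(|n|^{-\alpha})$ for some $\alpha>0$. Then every $E\in\mu$ is interior to a compact interval $I$ on which (a)–(c) hold. If $E\notin\sigma_{\rm p}(H)$, one can choose $I$ so that (b) holds with $J=I$.*

*Proof.* Since $i[h,n_j]=-\partial_jh$, we have $i[h,A_\kappa]=g$. Thus (2) says that $\pm g\ge\gamma$ almost everywhere, hence everywhere, on the open set $h^{-1}(O)$. Apply the Theorem to a compact interval $I\subset O$ around $E$. If $E\notin\sigma_{\rm p}(H)$, use (a) to shrink $I$ until it contains no eigenvalue. ∎

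## 2. Earlier proofs, and what is new

For $\Delta$ and $\kappa_j=1$ the result goes back to Boutet de Monvel and Sahbani [3] and Mandich [10]. Conjugate operators adapted to difference conditions come from Nakamura [12]. I know two routes to the Corollary.

The route taken in [6] follows [7] and uses the energy method of Golénia–Jecko [5] and Gérard [4]. It needs Helffer–Sjöstrand commutator expansions and a comparison between functions of $A_\kappa$ and functions of $n$.

The other route, the shortest I know of, is Mourre's differential inequality [11, 13] in its low-regularity form [15], [1, Ch. 7], [14]. Recent treatments are [2] and [9]. It has these steps:

1. Realize $A_\kappa$ as a self-adjoint operator and verify a fractional regularity condition for $V$.
2. Transfer (2) from $h$ to $H$, and remove the compact error by shrinking the energy window.
3. Regularize the perturbation at each scale $\varepsilon$, because $[[V,A_\kappa],A_\kappa]$ need not be bounded.
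4. Estimate a damped resolvent inside and outside the energy window.
5. Close an at most linear differential inequality by a Gronwall argument.
6. Convert weights in $A_\kappa$ into weights in $n$.

The contribution of this paper is a proof without steps 1–3 and 6. Step 4 becomes a one-line positivity estimate, and step 5 a single integration.

The new idea is to leave the commutator of $V$ out of the damping and estimate it by Hölder's inequality. Let $\varphi(\varepsilon)$ be one plus the norm of the weighted, damped resolvent. We obtain
$$|\varphi'|\le C\varepsilon^{\theta-1}\varphi^{1+\theta}.$$
This inequality permits blow-up as $\varepsilon\to0$, but only at a rate of at least $c/\varepsilon$. That rate forces an eigenvalue. I have not seen this argument in the literature.

The other ingredients are borrowed. Damping, the quadratic estimate (9) and differentiation in $\varepsilon$ are Mourre's [11]. Weights depending on $\varepsilon$ are due to Perry, Sigal and Simon [13]. Part (a) is the usual virial argument. It is also standard to make a commutator globally positive by adding a term that vanishes at the given energy; see for example [2, §4.1]. No result from these sources is assumed.

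## 3. Proof of the Theorem

Replacing every $b_j$ by $-b_j$ if necessary, assume $g>0$ on $h^{-1}(I)$. Decreasing $s$ or $\alpha$, assume
$$s=\tfrac12+\theta,\qquad \alpha=2\theta,\qquad 0<\theta\le\tfrac12.$$
The lower half-plane follows by taking adjoints, and $\|(H-z)^{-1}\|\le1$ for $\operatorname{Im}z\ge1$. So we restrict $z$ to $K=I+i[0,1]$. All constants below are independent of $z\in K$ and of the parameters $r$ and $\varepsilon$.

### Step 1. Commutators

For $r>0$ let $\ell_{j,r}(n)=\max(-r,\min(b_j\cdot n,r))$, and define the bounded operator $A_r=\sum_ja_j\ell_{j,r}$. Since $|\ell_{j,r}|\le C/\rho$ and $\rho(n\pm k_j)\le C\rho(n)$,
$$\|A_r\rho\|+\|\rho A_r\|\le C. \tag{3}$$

Write $\delta X$ for the strong limit of $i[X,A_r]$ as $r\to\infty$. We need it in two cases.

First, $[S^k,\ell_{j,r}]=(\ell_{j,r}(\cdot-k)-\ell_{j,r})S^k$. The multiplier here is bounded by $|b_j\cdot k|$ and tends pointwise to $-b_j\cdot k$. Hence, for every trigonometric polynomial $f$,
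$$\delta f=-\sum_ja_j\,b_j\cdot\nabla f,\qquad\text{in particular}\quad\delta h=g. \tag{4}$$

Second,
$$i[V,A_r]=\tfrac12\sum_{j,\pm}\pm S^{\pm k_j}\big(V(\cdot\pm k_j)-V\big)\ell_{j,r}.$$
These multipliers converge pointwise. By (1), applied at $n$ and at $n+k_j$, they are bounded by $C\rho^{2\theta}$. So $\delta V$ exists and
$$\|(\delta V)u\|\le C\|\rho^{2\theta}u\|. \tag{5}$$

### Step 2. A positive trigonometric polynomial

Choose $c>0$ with $g>c$ on $h^{-1}(I)$. On the compact set $\{g\le c\}$, the values of $h$ stay a positive distance from $I$. So for a large constant $\lambda>0$,
$$M:=g+\lambda|h-z|^2\ge c\qquad\text{for all }z\in K.$$
Put $Q=\lambda(h-\bar z)$ and define the linear operation $LX=\delta X+QX$. By (1), (4) and (5),
$$M=L(h-z),\qquad \|LM\|\le C,\qquad \|(LV)u\|\le C\|\rho^{2\theta}u\|. \tag{6}$$

This already gives (a). Suppose $H\psi=z\psi$ with $z\in I$ and $\|\psi\|=1$. Then $\langle\psi,[H,A_r]\psi\rangle=0$ for every $r$, so $\langle\psi,(L(H-z))\psi\rangle=0$. Therefore
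$$c\le\langle\psi,M\psi\rangle=-\langle\psi,(LV)\psi\rangle\le C\|\rho^{2\theta}\psi\|.$$
Since $\rho^{2\theta}$ is compact, this cannot hold along an infinite orthonormal sequence.

### Step 3. The damped resolvent

For $0<\varepsilon\le1$ let $T=H-z-i\varepsilon M$. Taking imaginary parts gives
$$c\varepsilon\|u\|^2\le|\langle u,Tu\rangle|=|\langle u,T^*u\rangle|. \tag{7}$$
Hence $G=T^{-1}$ exists and $\|G\|\le1/(c\varepsilon)$.

We use the weight $w=\rho(\rho+\varepsilon)^{s-1}$. With a prime denoting $d/d\varepsilon$, it satisfies
$$\rho/2\le w\le\rho^s\le1,\qquad w/\rho\le\varepsilon^{s-1},\qquad |w'|\le\varepsilon^{s-1}. \tag{8}$$
Integrating the last bound shows that $w\to\rho^s$ in norm as $\varepsilon\to0$. Define
$$F=F_z(\varepsilon)=wGw,\qquad \varphi=\varphi_z(\varepsilon)=1+\|F\|.$$
In operator norm, $F$ is continuous in $z\in K$ and $C^1$ in $\varepsilon\in(0,1]$. Taking $u=Gwv$ and $u=G^*wv$ in (7) gives
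$$\|Gw\|+\|wG\|\le C(\varphi/\varepsilon)^{1/2}. \tag{9}$$

### Step 4. The superlinear inequality

We have $G'=iGMG$. Since $h-z=T-V+i\varepsilon M$, (6) gives $M=LT-LV+i\varepsilon LM$. Thus
$$F'=(w'Gw+wGw')+i\,wG(LT)Gw-\varepsilon\,wG(LM)Gw-i\,wG(LV)Gw.$$
We bound the four terms in turn.

By (8) and (9), the first has norm at most $C\varepsilon^{s-1}(\varphi/\varepsilon)^{1/2}=C\varepsilon^{\theta-1}\varphi^{1/2}$.

The second obeys the same bound. Indeed, $GT=TG=1$ gives
$$wG(LT)Gw=\operatorname*{s-lim}_{r\to\infty}\,i(wA_rGw-wGA_rw)+wGQw,$$
and $\|wA_r\|+\|A_rw\|\le C\varepsilon^{s-1}$ by (3) and (8).

The third has norm at most $C\varphi$, by (6) and (9).

For the fourth, use Hölder's inequality $\|\rho^{2\theta}u\|\le\|u\|^{1-2\theta}\|\rho u\|^{2\theta}$. Since $\rho\le2w$, we have $\|\rho Gw\|\le2\varphi$. So (6) and (9) give
$$\|wG(LV)Gw\|\le C\|wG\|\,\|Gw\|^{1-2\theta}\|\rho Gw\|^{2\theta}\le C(\varphi/\varepsilon)^{1-\theta}\varphi^{2\theta}.$$

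As $\varphi\ge1$ and $\varepsilon\le1$, these four bounds yield
$$\|F'\|\le C_0\,\varepsilon^{\theta-1}\varphi^{1+\theta}. \tag{10}$$
The function $\varphi$ is locally Lipschitz in $\varepsilon$, with $|\varphi'|\le\|F'\|$ almost everywhere. Hence $|(\varphi^{-\theta})'|\le C_0\theta\varepsilon^{\theta-1}$, and
$$\varphi_z(\varepsilon)^{-\theta}\ge\varphi_z(\tau)^{-\theta}-C_0\tau^\theta\qquad(0<\varepsilon\le\tau\le1,\ z\in K). \tag{11}$$

### Step 5. Conclusion

Let $E\in I\setminus\sigma_{\rm p}(H)$, and first take $z=E$. For every $v$,
$$\varepsilon G(H-E)v=\varepsilon v+i\varepsilon^2GMv\longrightarrow0\qquad(\varepsilon\to0).$$
The range of $H-E$ is dense and $\|\varepsilon G\|\le1/c$, so $\varepsilon G\to0$ strongly. Because $\rho^s$ is compact,
$$\varepsilon\varphi_E(\varepsilon)\le\varepsilon+\|\varepsilon G\rho^s\|\longrightarrow0.$$

We can therefore fix $\tau\in(0,1]$ such that
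$$\varphi_z(\tau)^{-\theta}>(C_0+1)\tau^\theta$$
at $z=E$. By continuity, this holds for all $z$ in a neighbourhood $U$ of $E$ in $K$. Now (11) gives
$$\varphi_z(\varepsilon)\le1/\tau\qquad(z\in U,\ 0<\varepsilon\le\tau).$$

By (10), $\|F'\|\le C_0\tau^{-1-\theta}\varepsilon^{\theta-1}$ on this set, and the right side is integrable at $\varepsilon=0$. So $F_z(\varepsilon)$ converges in norm as $\varepsilon\to0$, uniformly in $z\in U$. The limit is continuous on $U$, and it equals $\rho^s(H-z)^{-1}\rho^s$ when $\operatorname{Im}z>0$. Since $J+i[0,1]$ is compact, (b) follows.

Finally, let $u$ lie in the dense set $\operatorname{Ran}\rho^s$. By (b) and Stone's formula, the spectral measure of $u$ is absolutely continuous on the interior of $I$, away from the finitely many eigenvalues. So $H$ has no singular continuous spectrum in the interior of $I$. The hypothesis on $g$ also holds for a slightly larger interval, which proves (c). ∎

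## 4. The second theorem of Golénia and Mandich

For $A=\frac12\sum_j\big(a_j(b_j\cdot n)+(b_j\cdot n)a_j\big)$ we again have $i[h,A]=g$. So the Corollary holds for $A$, under hypothesis (1), with the same proof. By compactness of the torus, the corresponding set of energies is
$$\mu=\{E\in\sigma(h):\ g>0\text{ on }h^{-1}(E),\ \text{or}\ g<0\text{ on }h^{-1}(E)\}. \tag{12}$$

This also gives [6, Theorem 1.2], where $d=2$. Its two conjugate operators, and its hypotheses on $V$, correspond to the following choices.

- Take $h=\Delta$, $b_1=(1,-1)$, $b_2=(1,1)$ and $k_j=\kappa_jb_j$. In the variables $\frac12(\xi_1-\xi_2,\xi_1+\xi_2)$, the pair $(h,g)$ is that of $(2D,A_{2\kappa})$.
- Take $h=D$, $b_1=\frac12(1,1)$, $b_2=\frac12(1,-1)$ and $k_j=2\kappa_jb_j$. In the variables $(\xi_1+\xi_2,\xi_1-\xi_2)$, the pair $(h,g)$ is that of $(\Delta/2,A_\kappa)$.

The equalities between sets $\mu$ asserted there follow from (12). Under power decay, the Theorem likewise covers the finite linear combinations of conjugate operators used in [8].

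Sections 7–9 of [6] contain variants with other hypotheses and weights: Besov and logarithmic weights, the reduced resolvent, and Wigner–von Neumann potentials. I do not reprove those variants.

## Appendix. The explicit bands

The proof above does not use this appendix. For completeness, we verify the intervals listed as subsets of $\mu$ in [6, Tables 1 and 2].

Let all $\kappa_j=\kappa$, put $x_j=\cos\xi_j$, and define the polynomial $p$ by $p(\cos t)=\sin t\sin\kappa t$. On the level set $h=E$:

- For $\Delta$, we have $g=\sum p(x_j)$ and $\sum x_j=E$.
- For $D$ and even $\kappa$, we have $g=E\sum q(y_j)$ and $\prod y_j=E^2$, where $y_j=x_j^2$ and $q(x^2)=p(x)/x$.

**Dimension one and the edge bands.** If $d=1$, then $g=p(E)$, which vanishes only at the points $\cos(m\pi/\kappa)$. In any dimension we use that $p>0$ on $(\cos\frac\pi\kappa,1)$ and $p(1)=0$. This gives the band $(d-1+\cos\frac\pi\kappa,d)$ for $\Delta$, since $x_j\ge E-d+1$. It gives $(\cos\frac\pi\kappa,1)$ for $D$, since $|x_j|\ge E$.

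**Inner bands of $\Delta$, $d=2$.** Write $x_{1,2}=E/2\pm\sqrt u$ with $u\ge0$. Then
$$\begin{aligned}
g/2&=-4u^2+(5-6E^2)u-(1-E^2)(1-E^2/4)&&(\kappa=3),\\
g/(4E)&=-10u^2+(9-5E^2)u-(1-E^2/2)(1-E^2/4)&&(\kappa=4).
\end{aligned}$$
The discriminants are $32E^4-40E^2+9$ and $20E^4-60E^2+41$. The listed bands are
$$\tfrac{5-\sqrt7}8<E^2<1\quad(\kappa=3),\qquad \tfrac32-\tfrac1{\sqrt5}<E^2<2\quad(\kappa=4).$$
At each such $E$, either the discriminant is negative or all three coefficients are. So the quadratic is negative for all $u\ge0$.

**Inner bands of $D$, $d=2,3$.** Here
$$q=4(1-y)(2y-1)\quad(\kappa=4),\qquad q=2(1-y)(1-4y)(3-4y)\quad(\kappa=6).$$
Let $f=\pm q$, and suppose $f\le m$ on $[E^2,1]$. Suppose also that each $y\in[E^2,1]$ satisfies
$$f(y)<-(d-1)m\qquad\text{or}\qquad R(y):=\tfrac\kappa2\log(y/y_*)-f(y)\ge0.$$
If $0<E^2<y_*^d$, then $\sum f(y_j)<0$. Indeed, either one term is below $-(d-1)m$, or the sum is at most $\frac\kappa2\log(E^2/y_*^d)$. We apply this three times.

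| $\kappa$ | $f$ | $m$ | $y_*$ | $y_0$ | $f(y_0)$ | $yR'(y)$ |
|---|---|---|---|---|---|---|
| 4 | $q$ | $1/2$ | $1/2$ | $1/4$ | $-3/2$ | $2(2y-1)(4y-1)$ |
| 6 | $-q$ | $1.06$ | $1/4$ | $1/8$ | $-35/16$ | $(4y-1)(-24y^2+26y-3)$ |
| 6 | $q$ | $0.32$ (for $y\ge\frac14$) | $3/4$ | $3/5$ | $-0.672$ | $(4y-3)(24y^2-14y-1)$ |

In each row $R(y_0)>0$ and $R(1)>0$, and the only local minimum between them is $R(y_*)=0$. So $R\ge0$ on $[y_0,1]$.

In the first two rows, $f\le f(y_0)<-2m$ on $[0,y_0]$. This gives the bands $(0,2^{-d/2})$ for $\kappa=4$ and $(0,2^{-d})$ for $\kappa=6$.

In the third row, $f$ is convex on $[0,y_0]$, with $f(y_0)<-2m$, $f(0.53^2)<-m$ and $f(0.57^2)<-2m$. This gives $(0.53,\,3/4)$ for $d=2$ and $(0.57,\,3\sqrt3/8)$ for $d=3$.

Together these bands contain all the listed intervals.
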